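\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{A short proof of the $\frac{10}{8}$ slicing obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the inequality of Donald and Vafaee for spin $2$-handlebodies bounded by $0$-surgery on a smoothly slice knot. The reduction to Furuta's theorem comes from the vanishing of a single group, the second cohomology of the slice disk exterior. Donaldson's theorem is not needed.
\end{abstract}
\maketitle

\section{Introduction}\label{section:1}

Call a knot $K\subset S^3$ \emph{smoothly slice} when it is the boundary of a smooth, properly embedded disk in $D^4$. One way to rule out such a disk is to build from it a closed $4$-manifold which gauge theory forbids. Donald and Vafaee \cite{DV} did this with Furuta's $10/8$ theorem \cite{Furuta} and the manifold $S^3_0(K)$ given by $0$-surgery on $K$. In the statement of their result, a \emph{$2$-handlebody} is $D^4$ with finitely many $2$-handles attached.

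\begin{thm}[{\cite[Theorem~1.1]{DV}}]\label{thm:slicing}
Suppose that $K$ is smoothly slice and that $S^3_0(K)$ is the boundary of a spin $2$-handlebody $X$. If $b_2(X)\neq 1$, then
\[
4b_2(X)\ge 5|\sigma(X)|+12.
\]
\end{thm}

The idea of capping off $X$ and applying Furuta's theorem is due to Donald and Vafaee. They draw on \cite[Lemma~5.6]{Donald} and point to related work of Bohr and Lee \cite{BL} on branched double covers. Truong \cite{Truong} sharpened the inequality using the $10/8+4$ theorem of Hopkins, Lin, Shi and Xu \cite{HLSX}, and Manolescu, Marengon and Piccirillo \cite[Theorem~1.6]{MMP} extended the technique to null-homologous disks in closed spin $4$-manifolds.

The proof in \cite{DV} embeds $S^3_0(K)$ in $S^4$, determines the homology of the two complementary regions, and glues one of them to $X$ to get a closed manifold $W$. Each property of $W$ then has its own argument. It is spin because both spin structures on $S^3_0(K)$ extend over the cap. Its signature comes from Novikov additivity. Its second Betti number comes from computing $\chi$, $b_1$ and $b_3$. Finally, Donaldson's diagonalisation theorem \cite{Donaldson} excludes a definite form.

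We take the cap to be the exterior of the slice disk. This is the cap of \cite{DV} when the embedding is constructed from the disk, but we need neither the embedding nor any of the four arguments just listed. In their place we use one observation:
\[
\textit{over any field, every second homology class of $W$ comes from $X$.}
\]
Over $\Z/2$ this shows that $W$ is spin. Over $\Q$ it identifies the intersection form of $W$, giving the rank and the signature together. Definite forms are excluded by Furuta's theorem itself, through the standard device of adding a copy of $S^2\times S^2$.

Thus the only input beyond textbook topology is Furuta's theorem for closed manifolds. Some input of this kind is unavoidable, since Theorem~\ref{thm:slicing} for the unknot already contains Furuta's inequality for manifolds without $1$- and $3$-handles (Example~\ref{eg:unknot}). The proof is in Section~\ref{section:2}, and nothing in Section~\ref{section:3} is needed for it.

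\section{The Slicing Obstruction}\label{section:2}

All manifolds are smooth, compact, connected and oriented, and corners are rounded without comment. Recall that such a manifold is spin exactly when its Stiefel--Whitney class $w_2$ vanishes.

\begin{thm}[{Furuta \cite[Theorem~1]{Furuta}}]\label{thm:furuta}
If the intersection form of a closed spin $4$-manifold $W$ is indefinite, then $4b_2(W)\ge 5|\sigma(W)|+8$.
\end{thm}

\begin{cor}\label{cor:furuta}
The same inequality holds for every closed spin $4$-manifold $W$ with $b_2(W)>0$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:furuta} applies to $W\#(S^2\times S^2)$ and gives $4b_2(W)\ge 5|\sigma(W)|$. Hence $|\sigma(W)|<b_2(W)$, so $W$ is itself indefinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slicing}]
Let $\Delta\times D^2\subset D^4$ be a tubular neighbourhood of a slice disk $\Delta$, and let $V$ be the closure of its complement. Then $\partial V$ is surgery on $K$ along a parallel $K\times\{p\}$, where $p\in\partial D^2$. This parallel has linking number zero with $K$, as the two bound disjoint disks in $D^4$. So $\partial V=S^3_0(K)$, and we can form the closed manifold $W=X\cup -V$.

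Take coefficients in a field $\F$. Since $D^4$ is $V$ with the $2$-handle $\Delta\times D^2$ attached, both outer groups in the exact sequence
\[
H^2(D^4)\longrightarrow H^2(V)\longrightarrow H^3(D^4,V)
\]
are zero. Excision and Lefschetz duality now give
\[
H_2(W,X)\cong H_2(V,\partial V)\cong H^2(V)=0.
\]
Therefore the inclusion $i\colon X\to W$ induces a surjection
\begin{equation}\label{eq:onto}
i_*\colon H_2(X;\F)\twoheadrightarrow H_2(W;\F).
\end{equation}

Let $\F=\Z/2$. For every $x$ we have $\langle w_2(W),i_*x\rangle=\langle w_2(X),x\rangle=0$. By \eqref{eq:onto}, $w_2(W)=0$, so $W$ is spin.

Let $\F=\Q$. The surjection $i_*$ preserves intersection numbers and the form of $W$ is nondegenerate, so the form of $W$ is the form of $X$ modulo its radical. The form of $X$ is given by the linking matrix of the $2$-handles. This square matrix presents $H_1(\partial X;\Z)=\Z$ (see \cite[Chapters~4 and~5]{GS}), so the radical has dimension one. Hence
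\[
b_2(W)=b_2(X)-1,\qquad \sigma(W)=\sigma(X).
\]
If $b_2(X)\ne1$ then $b_2(W)>0$, and Corollary~\ref{cor:furuta} gives $4(b_2(X)-1)\ge5|\sigma(X)|+8$.
\end{proof}

\section{Examples}\label{section:3}

Applications to particular knots can be found in \cite[Section~3]{DV}. For instance, the filling constructed there for the figure eight knot has $b_2=11$ and $\sigma=8$, which violates Theorem~\ref{thm:slicing}. The examples below show instead where the hypotheses enter the proof.

\subsection{The unknot}

\begin{examp}\label{eg:unknot}
Let $M$ be a closed spin $4$-manifold built from one $0$-handle, some $2$-handles and one $4$-handle. Remove the $4$-handle and attach a $0$-framed $2$-handle along a split unknot. The result is a spin $2$-handlebody $X$ with
\[
\partial X=S^1\times S^2,\qquad b_2(X)=b_2(M)+1,\qquad \sigma(X)=\sigma(M).
\]
Theorem~\ref{thm:slicing} for this $X$ is exactly Corollary~\ref{cor:furuta} for $M$. The exceptional case $b_2(X)=1$ occurs for $M=S^4$, and equality holds for $M=S^2\times S^2$.
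\end{examp}

\subsection{Links and other fillings}

The handle structure of $X$ was used only to find the dimension of the radical. The same proof therefore gives the following.

\begin{examp}
Suppose that an $m$-component link $L$ bounds $m$ disjoint smooth disks in $D^4$. Let $X$ be any spin $4$-manifold with $b_1(X)=0$ whose boundary is $0$-surgery on every component of $L$. Then either $b_2(X)=m$ or
\[
4b_2(X)\ge5|\sigma(X)|+8+4m.
\]
Indeed, $D^4$ is the exterior of the disks with $m$ two-handles attached, so \eqref{eq:onto} holds as before. In the exact sequence
\[
H_2(X;\Q)\longrightarrow H_2(X,\partial X;\Q)\longrightarrow H_1(\partial X;\Q)\longrightarrow 0,
\]
duality identifies the first map with the adjoint of the intersection form. The radical thus has dimension $b_1(\partial X)=m$, and $b_2(W)=b_2(X)-m$.

The condition on $b_1$ cannot be omitted. The spin manifold $(S^1\times D^3)\#(S^2\times S^2)$ has boundary $S^1\times S^2$, with $b_2=2$ and $\sigma=0$.
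\end{examp}

\begin{rmk}
The argument also recovers Truong's refinement. In the proof of Theorem~\ref{thm:slicing}, the group $\pi_1(V)$ is normally generated by the attaching circle of the $2$-handle $\Delta\times D^2$. This circle is null-homotopic in the simply connected manifold $X$, so $\pi_1(W)=1$ by van Kampen's theorem. By \cite{HLSX}, a closed simply connected spin $4$-manifold not homeomorphic to $S^4$, $S^2\times S^2$ or $K3$ satisfies $4b_2\ge5|\sigma|+16$. Using this in place of Corollary~\ref{cor:furuta} gives $4b_2(X)\ge5|\sigma(X)|+20$ whenever $b_2(X)\notin\{1,3,23\}$.
\end{rmk}

\end{document}
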